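\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Lg}{\mathcal{L}_g}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}

\title{The Einstein-scalar field constraint system with large data:\\ existence and uniqueness.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove an existence and uniqueness theorem for the Einstein constraint equations on closed three-manifolds which requires neither small data nor nearly constant mean curvature. When the metric has negative Ricci curvature and the potential is nonnegative, the scalar field, its momentum and the transverse-traceless part of the second fundamental form can be chosen arbitrarily, and they determine exactly one expanding solution. This parametrizes a nonempty open set of solutions on every closed three-manifold. The vacuum equations with nonnegative cosmological constant and the massive Klein-Gordon field are special cases.
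\end{abstract}

\section{Introduction}

\subsection{The constraint equations in a scalar-field theory and their parametrization.}

Let $M$ be a closed connected manifold of dimension $3$. All tensors on $M$ are smooth unless otherwise stated. A Riemannian metric $g$ and a symmetric $2$-tensor $K$ satisfy the Einstein constraint equations with energy density $\rho$ and momentum density $j$ if
\begin{equation}\label{constraints}
\left\{
\begin{aligned}
& R(g)+\tau^2-|K|^2=2\rho~,\\
& d\tau-\dv K=j~,
\end{aligned}\right.
\end{equation}
where $R(g)$ is the scalar curvature and $\tau=\tr_gK$ is the mean curvature. For a scalar field $\psi$ with time derivative $\pi$ and potential $V\in C^\infty(\RR)$ the sources are
\begin{equation}\label{sources}
2\rho=\pi^2+|\nabla\psi|^2+2V(\psi)~,\qquad j=\pi\,d\psi~.
\end{equation}
The solutions $(g,K,\psi,\pi)$ of \eqref{constraints}-\eqref{sources} are exactly the admissible Cauchy data for the Einstein-scalar field equations, see Choquet-Bruhat \cite{CB}. Taking $\psi=\pi=0$ and $V\equiv\Lambda$ gives the vacuum equations with cosmological constant $\Lambda$, and a quadratic potential gives the Klein-Gordon field.

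\medskip
The system \eqref{constraints} is underdetermined. A long-standing problem is to split its unknowns into free data and determined data, so that each choice of the free data produces one and only one solution. We refer to Chru\'sciel-Galloway-Pollack \cite{CGP} for a survey. The usual starting point is York's decomposition, in the weighted form of Pfeiffer-York \cite{PY}. Fix a positive function $N$, the lapse. Then every $K$ can be written as
\begin{equation}\label{york}
K=\frac{\tau}{3}g+U+\frac1{2N}\Lg W~,\qquad
\Lg W_{ij}=\nabla_iW_j+\nabla_jW_i-\frac23(\dv W)g_{ij}~,
\end{equation}
where $U$ is transverse-traceless (TT), that is, trace-free and divergence-free. The three summands are unique, and we call $U$ the \emph{TT part} of $K$.

The conformal method takes $U$, $\tau$ and the conformal class of $g$ as free data, and solves for $W$ and a conformal factor. It is now known that both existence and uniqueness may fail for this method when $\tau$ is far from constant or when the potential is positive.

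Here we exchange the roles of $\tau$ and of the conformal factor. The metric, the sources and $U$ are free, and the unknowns are $\tau$ and $W$. The constraints become
\begin{equation}\label{system}
\left\{
\begin{aligned}
& \frac23\tau^2=\Big|U+\frac1{2N}\Lg W\Big|^2+2\rho-R(g)~,\\
& \dv\Big(\frac1{2N}\Lg W\Big)=\frac23d\tau-j~.
\end{aligned}\right.
\end{equation}
This exchange was proposed as a numerical scheme by Aurrekoetxea, Clough and Lim \cite{ACL}. When $2\rho>R(g)$ one can eliminate $\tau$. What remains is a quasilinear elliptic system for $W$, whose ellipticity degenerates when $K$ is large.

\subsection{Statement of the results}

We write $\Delta=\tr_g\nabla^2$. Our curvature assumption is
\begin{equation}\label{H}
\mathcal R_N:=\nabla^2N-(\Delta N)g-N\Ric(g)\ \ge\ 0
\end{equation}
in the sense of quadratic forms. The tensor $\mathcal R_N$ is the adjoint of the linearized scalar curvature applied to $N$. For constant $N$, \eqref{H} says that $\Ric(g)\le0$. Our main result is that \eqref{system} is then well posed for data of any size.

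\begin{theo}\label{Th}
Let $(M,g)$ be a closed connected Riemannian $3$-manifold and let $N>0$ satisfy \eqref{H}. Let $\rho$ be a function with $2\rho>R(g)$, and let $j$ be a $1$-form which is $L^2$-orthogonal to the Killing fields of $g$. Then, for every TT tensor $U$, the constraint equations \eqref{constraints} have exactly two solutions $K$ whose TT part is $U$. One of them has $\tau>0$ and the other has $\tau<0$. Both depend continuously on $(U,\rho,j)$ in the $C^\infty$ topology.
\end{theo}

\begin{rem}
The condition on $j$ is necessary. The curvature assumption cannot be dropped: on the round sphere both existence and uniqueness fail. These facts are proved in Section \ref{necessary}.
\end{rem}

If $\Ric(g)<0$ and $V\ge0$, all the assumptions of Theorem \ref{Th} hold automatically with $N=1$. We obtain the following parametrization.

\begin{corol}\label{param}
Let $M$ be any closed connected $3$-manifold, let $V\ge0$ and let $N=1$. The map
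\[
(g,K,\psi,\pi)\longmapsto(g,U,\psi,\pi,\operatorname{sign}\tau)
\]
is a homeomorphism, for the $C^\infty$ topologies, from the set of all solutions of \eqref{constraints}-\eqref{sources} with $\Ric(g)<0$ onto the set of all $(g,U,\psi,\pi,\pm)$ where $\Ric(g)<0$, $U$ is TT for $g$, and $\psi,\pi$ are arbitrary functions. In particular, for every $\Lambda\ge0$, the expanding vacuum data with cosmological constant $\Lambda$ and negative Ricci curvature are in bijection with the pairs $(g,U)$.
\end{corol}

Metrics of negative Ricci curvature exist on every closed $3$-manifold by Gao-Yau \cite{GY}, and they are $C^0$-dense among all metrics by Lohkamp \cite{Lo}. Theorem \ref{Th} also covers flat tori with $V>0$, the standard setting of numerical cosmology. There the only restriction on $(U,\psi,\pi)$ is that the total momentum of the scalar field vanishes.

The parametrization is constructive. The solution is the limit of an explicit iteration which converges from any starting point (Proposition \ref{iteration}). It also reaches solutions for which $\max\tau/\min\tau$ is arbitrarily large (Remark \ref{far}).

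\medskip
The main step in the proof is the following a priori estimate. It does not use \eqref{H}.

\begin{theo}\label{apriori}
Let $(M,g)$ be any closed connected Riemannian $3$-manifold, let $N>0$ and let $k\ge0$. If $2\rho>R(g)$, every solution $K$ of \eqref{constraints} with TT part $U$ satisfies $\Vert K\Vert_{C^k}\le C$. The constant $C$ depends only on $k$, $g$, $N$, a positive lower bound for $2\rho-R(g)$, bounds for finitely many derivatives of $U,\rho,j$, and a bound for $\int_M|\tau|\,dv_g$.
\end{theo}

Earlier results on closed manifolds fall into two groups, according to whether (i) the mean curvature or (ii) the metric is prescribed.

Group (i) is the conformal method. For constant mean curvature (CMC) we refer to Isenberg \cite{Is} and Choquet-Bruhat, Isenberg and Pollack \cite{CIP}, and for existence and uniqueness near CMC to Isenberg-Moncrief \cite{IM} and Allen-Clausen-Isenberg \cite{ACI}. For arbitrary $\tau$, positive Yamabe type and small $U$, solutions were found by Holst-Nagy-Tsogtgerel \cite{HNT} and Maxwell \cite{Ma1}; see also Coudray-Gicquaud \cite{CG}. Dahl-Gicquaud-Humbert \cite{DGH} allow large $U$ when a limit equation has no nontrivial solution, which they verify for negative Ricci curvature under a bound on $|d\tau|/\tau$. Positive potentials were treated for small data by Hebey-Pacard-Pollack \cite{HPP} in the CMC case, and by Premoselli \cite{P1} and Gicquaud-Nguyen \cite{GN} in the non-CMC case. Radial data are studied by Castillon-Nguyen \cite{CN}. For the failure of existence or uniqueness see Maxwell \cite{Ma2} and Nguyen \cite{Ng} in vacuum, and \cite{HPP,P1,P2} for positive potentials.

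In group (ii), the thin sandwich problem has a uniqueness theorem, due to Belasco-Ohanian \cite{BO}, and a local existence theorem, due to Bartnik-Fodor \cite{BF}. Both use the condition $2\rho>R(g)$. For \eqref{system} we are only aware of numerical work, starting with \cite{ACL}. We know of no earlier theorem, in either group, that gives both existence and uniqueness with no smallness, symmetry or near-CMC assumption.

\medskip
Theorem \ref{Th} does not parametrize all the solutions on $M$. For metrics that violate \eqref{H} we only obtain Theorem \ref{apriori}. In general the full space of vacuum data can have nontrivial homotopy groups, see Gicquaud-Gl\"ockle \cite{GG}. Also, when $\Ric(g)\le0$ our solutions satisfy $\frac23\tau^2\ge2V(\psi)$, while those of \cite{P1} satisfy the opposite inequality. We thus treat the matter models of \cite{P1} with large data, but in a different region of the space of solutions.

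\medskip
In Section \ref{necessary} we discuss the assumptions and prove uniqueness. Theorem \ref{apriori} is proved in Section \ref{estimates}. In Section \ref{continuity} we prove Theorem \ref{Th} and Corollary \ref{param} by the continuity method.

\section{Necessary conditions, uniqueness and counterexamples.}\label{necessary}

Integrals are taken with respect to $dv_g$, and $B^\circ$ denotes the trace-free part of a symmetric tensor $B$. We let
\[
f=\rho-\frac12R(g)~,\qquad F=\tau g-K~,\qquad \sigma_2(K)=\frac12\big(\tau^2-|K|^2\big)~.
\]
Thus $\sigma_2(K)$ is the second elementary symmetric function of the eigenvalues of $K$, and \eqref{constraints} reads
\begin{equation}\label{short}
\sigma_2(K)=f~,\qquad \dv F=j~.
\end{equation}

\begin{prop}\label{basic}
Let $K$ solve \eqref{short}. Then $j$ is $L^2$-orthogonal to the Killing fields. If $f>0$, then $\tau^2\ge3f$ and $|K|<|\tau|$. If moreover $\tau>0$, then for every orthonormal basis $(\nu,e_1,e_2)$,
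\begin{equation}\label{ellipt}
2f+|K(e_1,\cdot)|^2+|K(e_2,\cdot)|^2\le2\tau F(\nu,\nu)\le4\tau^2 .
\end{equation}
\end{prop}

\begin{proof}
If $X$ is Killing, $\int_Mj(X)=-\int_M\langle F,\nabla X\rangle=0$. The second claim follows from $\tau^2=2f+|K|^2\ge 2f+\tau^2/3$. The left-hand side of \eqref{ellipt} is at most
\[
2f+|K|^2-K(\nu,\nu)^2=\tau^2-K(\nu,\nu)^2=F(\nu,\nu)\big(\tau+K(\nu,\nu)\big),
\]
and $|K(\nu,\nu)|<\tau$.
\end{proof}

When $f>0$ the mean curvature therefore has a constant sign. Changing $(K,U,j)$ into $(-K,-U,-j)$ preserves the equations, so it is enough to study solutions with $\tau>0$.

\medskip
The operator $W\mapsto\dv(\frac1{2N}\Lg W)$ is elliptic and self-adjoint, and its kernel consists of the conformal Killing fields. Given a $1$-form $\omega$, let $\omega'$ be its projection on the orthogonal complement of this kernel. We solve $\dv(\frac1{2N}\Lg W)=\omega'$ and set $\G\omega=\frac1{2N}\Lg W$. Then $\G$ is a classical pseudodifferential operator of order $-1$. We define two operators of order $0$, acting on trace-free tensors and on functions respectively:
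\[
\Pi B=B-\G(\dv B)~,\qquad T\theta=\frac23\,\G(d\theta)~.
\]
The tensor $\Pi B$ is the TT part of $B$. We denote by $\Vert\cdot\Vert_N$ and $\langle\cdot,\cdot\rangle_N$ the norm and inner product of $L^2(N dv_g)$, and by $\theta_*$ the mean value of $\theta$ for the measure $Ndv_g$.

The next proposition is the only place where \eqref{H} enters. For constant $N$ the identity \eqref{korn} below is the classical Bochner-Yano formula. It was used for negative Ricci curvature, in related contexts, by Giulini \cite{Gi} and in \cite{DGH}.

\begin{prop}\label{contraction}
Assume \eqref{H}. Then every conformal Killing field is Killing, and it vanishes if $\mathcal R_N>0$. Moreover, for every $\theta\in L^2(M)$,
\begin{equation}\label{normT}
\Vert T\theta\Vert_N^2\le\frac23\Vert\theta-\theta_*\Vert_N^2~.
\end{equation}
\end{prop}

\begin{proof}
Let $X$ be a vector field, let $\Omega_{ij}=\frac12(\nabla_iX_j-\nabla_jX_i)$ and let $m=1/N$. Commuting derivatives gives
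\[
\begin{aligned}
\frac14|\Lg X|^2-\frac23(\dv X)^2&=|\Omega|^2+\nabla_iX^j\nabla_jX^i-(\dv X)^2\\
&=|\Omega|^2+\dv\big(\nabla_XX-(\dv X)X\big)-\Ric(X,X).
\end{aligned}
\]
Since $\nabla_XX=2\Omega(X,\cdot)+\frac12\nabla|X|^2$, integration by parts yields
\[
\begin{aligned}
\int_Mm\dv\big(\nabla_XX-(\dv X)X\big)&=-\int_M\Big(2\langle\nabla m,\nabla_XX\rangle+\nabla^2m(X,X)\Big)\\
&=\int_M\Big(-4\Omega(X,\nabla m)+(\Delta m)|X|^2-\nabla^2m(X,X)\Big).
\end{aligned}
\]
We complete the square with $\Omega'=(X\otimes dm-dm\otimes X)/m$, and we use the relation
\[
(\Delta m)g-\nabla^2m-\frac2m\big(|dm|^2g-dm\otimes dm\big)-m\Ric=m^2\mathcal R_N .
\]
The result is
\begin{equation}\label{korn}
\int_M\frac1N\Big(\frac14|\Lg X|^2-\frac23(\dv X)^2\Big)=\int_M\Big(\frac{|\Omega-\Omega'|^2}{N}+\frac{\mathcal R_N(X,X)}{N^2}\Big)\ \ge0~.
\end{equation}
If $\Lg X=0$ this forces $\dv X=0$, and it forces $X=0$ when $\mathcal R_N>0$.

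In particular $d\theta$ is orthogonal to the conformal Killing fields. By density we may take $\theta$ smooth. Then $T\theta=\frac1{2N}\Lg W$ satisfies $\dv T\theta=\frac23d\theta$, so that
\[
\Vert T\theta\Vert_N^2=\int_M\langle T\theta,\nabla W\rangle=\frac23\int_M(\theta-\theta_*)\dv W
\le\frac23\Vert\theta-\theta_*\Vert_N\Big(\int_M\frac{(\dv W)^2}N\Big)^{1/2}.
\]
By \eqref{korn} the last integral is at most $\frac32\Vert T\theta\Vert_N^2$, and \eqref{normT} follows.
\end{proof}

Under the assumptions of Theorem \ref{Th}, both $j$ and $d\tau$ are thus orthogonal to the conformal Killing fields. The second equation in \eqref{system} then says that $K^\circ=A+T\tau$, where $A=U-\G j$. Hence the solutions with $\tau>0$ and TT part $U$ correspond exactly to the solutions of the scalar equation
\begin{equation}\label{fixed}
\tau=\Theta(A+T\tau)~,\qquad\text{where}\quad \Theta(B)=\sqrt{\tfrac32}\,[B]\quad\text{and}\quad[B]=\sqrt{|B|^2+2f}~.
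\end{equation}

\begin{prop}\label{unique}
Under the assumptions of Theorem \ref{Th}, equation \eqref{fixed} has at most one solution in $L^2(M)$.
\end{prop}

\begin{proof}
Since $[B]^2-[B']^2=\langle B-B',B+B'\rangle$, we have pointwise
\begin{equation}\label{lip}
\sqrt{\tfrac23}\,\big|\Theta(B)-\Theta(B')\big|\le\frac{|B|+|B'|}{[B]+[B']}\,|B-B'|~,
\end{equation}
and the quotient is less than $1$. Let $\tau,\tau'$ be two solutions, and let $B=A+T\tau$ and $B'=A+T\tau'$. If $B\not\equiv B'$, then \eqref{lip} gives $\frac23\Vert\tau-\tau'\Vert_N^2<\Vert T(\tau-\tau')\Vert_N^2$. This contradicts \eqref{normT}. Hence $B=B'$ and $\tau=\tau'$.
\end{proof}

We now show that some curvature assumption is needed.

\begin{prop}\label{sphere}
Let $(M,g)$ be the unit sphere in $\RR^4$ and let $N=1$. There are data $(U,\rho,j)$, with $2\rho>R(g)$ and $j$ orthogonal to the Killing fields, for which \eqref{system} has no solution. There are also such data for which it has two solutions with $\tau>0$.
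\end{prop}

\begin{proof}
For any function $v$, the tensor $H_v=\nabla^2v+vg$ has zero TT part and satisfies $\dv H_v=d\tr H_v$. It vanishes when $v$ is a coordinate function $x_i$.

Let $K$ be a solution with $U=0$ and $j=0$. Then $0=\int_M\langle F,\nabla^2x_i\rangle=-2\int_M\tau x_i$, so we can solve $\Delta v+3v=\tau$. The tensor $K-H_v$ is TT and has zero TT part, hence $K=H_v$. As in the Christoffel-Minkowski problem, two integrations by parts give
\[
2\int_Mx_if=\int_Mx_i\langle F,H_v\rangle=\int_Mv\langle F,H_{x_i}\rangle=0~.
\]
There is thus no solution for $f=2+x_1$.

For the second claim we first find $v$ with $\sigma_2(H_v)<0$ everywhere. Let $v=P(z)$, where $z=x_1^2+x_2^2-x_3^2-x_4^2$ and $P$ is odd and increasing. The eigenvalues of $H_v$ are
\[
P-4zP'+4(1-z^2)P''\qquad\text{and}\qquad P-2zP'\pm2P' .
\]
For $z>0$ put $\alpha=zP'/P$. Where $\alpha=\frac12$, and also at $z=0$, we have $\sigma_2(H_v)=-4P'^2<0$. If $\frac12\le\alpha\le1$, then
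\[
\frac{z^2}{P^2}\,\sigma_2(H_v)=-4\alpha(4\alpha^2-5\alpha+2)+O\big(z^2+|z\alpha'|\big),
\]
and $4\alpha^2-5\alpha+2\ge\frac7{16}$. It is therefore enough to fix a small $z_0>0$ and to take $\alpha=1$ near $0$, $\alpha=\frac12$ for $z\ge z_0$, and $\alpha$ slowly decreasing in $\log z$ in between.

Let now $b$ be the symmetric bilinear form associated with $\sigma_2$, and let $K_0=g-\frac{b(g,H_v)}{\sigma_2(H_v)}H_v$. Then $b(K_0,H_v)=0$ and $\tr K_0=b(K_0,g)=\sigma_2(K_0)\ge3$. For large $t$ the two tensors $tK_0\pm H_v$ have positive trace. They have the same TT part, the same $j$ and the same $f>0$.
\end{proof}

\section{An a priori bound for the second fundamental form}\label{estimates}

In this section we prove Theorem \ref{apriori}. Let $K$ solve \eqref{short} with $f>0$ and $\tau>0$. The letter $C$ denotes positive constants with the dependence allowed in Theorem \ref{apriori}. Any further dependence on an exponent is shown by a subscript. By Proposition \ref{basic},
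\begin{equation}\label{lower}
\tau\ge\frac1C~,\qquad |K|\le\tau~,\qquad \frac{g}{C\tau}\le F\le2\tau g~.
\end{equation}

We rewrite the constraints as a $\sigma_2$ Hessian equation with a nonlocal term. For the local equation $\sigma_2(D^2u)=f$ in $\RR^3$, interior Hessian bounds are due to Warren-Yuan \cite{WY} and Qiu \cite{Qiu}; see also Shankar-Yuan \cite{SY}. We borrow two ideas from these papers: a Jacobi inequality for the trace, and the integration by parts of $\Delta u$ against a gradient bound. Their theorems do not apply here, because the second derivatives of the nonlocal term are singular integrals of $\tau$ and have no pointwise bound. We use instead a gradient estimate that does not differentiate the equation, followed by global $L^p$ estimates that start from $p$ close to $1$.

\paragraph{Reduction to a Hessian equation.}

Let $\bar\tau$ be the mean value of $\tau$ for $dv_g$. Let $u$ solve $\Delta u=\tau-\bar\tau$ with $\int_Mu=0$, so that $\Vert u\Vert_1\le C$. We set $\chi=K-\nabla^2u$. Then
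\begin{equation}\label{hessian}
\sigma_2(\nabla^2u+\chi)=f~.
\end{equation}
We have $\tr\chi=\bar\tau$ and $\dv\chi^\circ=-j-\Ric(\nabla u)$. Moreover
\[
(\nabla^2u)^\circ=\frac1{2N}\Lg(N\nabla u-u\nabla N)+\frac uN(\nabla^2N)^\circ ,
\]
and $\Pi$ annihilates the first term on the right. Therefore
\begin{equation}\label{chi}
\chi=U-\G j+\frac{\bar\tau}3g-\G\big(\Ric(\nabla u)\big)-\Pi\Big(\frac uN(\nabla^2N)^\circ\Big).
\end{equation}
Up to terms bounded by the data, $\chi$ is thus the image of $u$ under an operator of order $0$.

Let $Z_{ijk}=\nabla_iK_{jk}-\nabla_jK_{ik}$. The contribution of $\nabla^2u$ to $Z$ is a contraction of the curvature tensor with $\nabla u$. Up to terms bounded by the data, $Z$ is therefore the image of $u$ under an operator of order $1$, and $\nabla Z$ is the image of $\tau$ under an operator of order $0$.

Classical pseudodifferential operators of order $0$ are bounded on $C^{k,\alpha}$ for $0<\alpha<1$ and on $L^p$ for $1<p<\infty$, and they are of weak type $(1,1)$, see Stein \cite[Chapters I and VI]{St}. By interpolation their norm on $L^p$ is $O(\frac1{p-1})$ for $1<p\le2$. Using $\tau\ge1/C$ we obtain
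\begin{equation}\label{CZ1}
\Vert\chi\Vert_{C^{k,\alpha}}\le C_{k,\alpha}\big(1+\Vert u\Vert_{C^{k,\alpha}}\big)~,\qquad
\Vert Z\Vert_p\le C_p\big(1+\Vert u\Vert_{W^{1,p}}\big)~,
\end{equation}
and
\begin{equation}\label{CZ2}
\Vert\nabla Z\Vert_p\le C_p\Vert\tau\Vert_p~,\qquad\text{with } C_p\le\frac{C}{p-1}\ \text{ for }1<p\le2~.
\end{equation}

\paragraph{A gradient estimate.}

\begin{prop}\label{gradient}
There holds $\Vert u\Vert_{C^1}+\Vert\chi\Vert_{C^{0,1/2}}\le C$, and $\Vert Z\Vert_p\le C_p$ for all $p<\infty$.
\end{prop}

\begin{proof}
We use the two-point method of Ishii-Lions \cite{IL}. Let $\kappa$ bound the absolute values of the sectional curvatures. Fix $r_0$ smaller than the injectivity radius with $16\kappa r_0^2\le1$, and let $\omega(r)=r-r^2/(4r_0)$. Choose $L>0$ such that, with $a=L/(2r_0)$,
\begin{equation}\label{choiceL}
L\omega(r_0)>2\Vert u\Vert_\infty~,\qquad a\ge8\Vert\chi\Vert_\infty~,\qquad \frac34a^2>\max_Mf~.
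\end{equation}
We claim that $u(x)-u(y)\le L\omega(d_g(x,y))$ whenever $d_g(x,y)\le r_0$. If not, the difference has a positive maximum at a pair $(x,y)$ with $0<d_g(x,y)<r_0$.

We identify $T_xM$ and $T_yM$ by parallel transport along the minimizing geodesic from $x$ to $y$, and we denote its unit tangent by $e$. We move $x$ and $y$ along geodesics with velocities $\xi=\xi_1e+\zeta$ and $\eta=\eta_1e+\zeta$, where $\zeta\perp e$. The first derivative of the distance is $\eta_1-\xi_1$. By the second variation formula its second derivative is at most $\kappa r_0|\zeta|^2$. Since $0<\omega'\le1$ and $L\omega''=-a$, maximality gives
\begin{equation}\label{twopoint}
\nabla^2u_x(\xi,\xi)-\nabla^2u_y(\eta,\eta)\le-a(\eta_1-\xi_1)^2+\frac a8|\zeta|^2 .
\end{equation}

Taking $\xi=e$ and $\eta=0$ we get $K_x(e,e)\le-\frac78a$. Let $K'$ be the restriction of $K_x$ to $e^\perp$. Then $\tr K'=F_x(e,e)>0$ and
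\[
0<\sigma_2(K_x)\le\det K'+K_x(e,e)\tr K' .
\]
So both eigenvalues of $K'$ are positive, and each is at least $\det K'/\tr K'\ge\frac78a$.

We now take $\xi_1=0$ in \eqref{twopoint}. For every $\eta=\eta_1e+\zeta$ we find
\[
K_y(\eta,\eta)\ge K'(\zeta,\zeta)+a\eta_1^2-\frac a8|\zeta|^2-\Vert\chi\Vert_\infty\big(|\zeta|^2+|\eta|^2\big)\ge\frac a2|\eta|^2 .
\]
Hence $f(y)=\sigma_2(K_y)\ge\frac34a^2$, against \eqref{choiceL}. This proves the claim.

It follows that $|\nabla u|\le L$. By \eqref{choiceL} and \eqref{CZ1},
\[
\Vert u\Vert_{C^1}\le C\big(1+\Vert u\Vert_\infty+\Vert\chi\Vert_\infty\big)\le C\big(1+\Vert u\Vert_{C^{0,1/2}}\big).
\]
For every $\varepsilon>0$ we have $\Vert u\Vert_{C^{0,1/2}}\le\varepsilon\Vert u\Vert_{C^1}+C_\varepsilon\Vert u\Vert_1$. Thus $\Vert u\Vert_{C^1}\le C$, and the other bounds follow from \eqref{CZ1}.
\end{proof}

\paragraph{A Jacobi inequality for the mean curvature.}

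The next proposition is where the dimension is essential. We let
\[
h=\tau^2+\tau|\nabla Z|+|Z|^2 .
\]

\begin{prop}\label{jacobi}
There holds, pointwise in $M$,
\begin{equation}\label{jac}
\langle F,\nabla^2\tau\rangle\ge\frac65\,\frac{F(\nabla\tau,\nabla\tau)}{\tau}-Ch~.
\end{equation}
\end{prop}

\begin{proof}
We follow the computation of Cheng-Yau \cite{CY}, keeping track of $Z$. Commuting derivatives and using $\dv K=d\tau-j$, we get
\[
\Delta K_{il}=\nabla^k(\nabla_iK_{kl}+Z_{kil})=\nabla_i\nabla_l\tau+O\big(\tau+|\nabla Z|\big).
\]
The Laplacian of the equation $\sigma_2(K)=f$ then gives
\begin{equation}\label{chengyau}
\langle F,\nabla^2\tau\rangle\ge|\nabla K|^2-|\nabla\tau|^2-C\big(\tau^2+\tau|\nabla Z|\big).
\end{equation}

We work at a point, in an orthonormal basis that diagonalizes $K$. Fix an index $k$ and let $a,b$ be the other two. With no summation, define
\[
\begin{gathered}
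w=\nabla_k\tau~,\qquad s=\nabla_kK_{aa}+\nabla_kK_{bb}~,\qquad t=\nabla_kK_{aa}-\nabla_kK_{bb}~,\\
\vp=\frac{F_{kk}}\tau~,\qquad\delta=\frac{F_{aa}-F_{bb}}\tau~.
\end{gathered}
\]
Since $\tr F=2\tau$, the equation $\sigma_2(K)=f$ and its derivative $\langle F,\nabla_kK\rangle=\nabla_kf$ become
\begin{equation}\label{relations}
4\vp-3\vp^2-\delta^2=\frac{4f}{\tau^2}~,\qquad
\vp w+\Big(1-\frac32\vp\Big)s+\frac{\delta}2t=\frac{\nabla_kf}{\tau}~.
\end{equation}
In particular $f/\tau^2\le\vp<\frac43$ and $\delta^2\le\vp(4-3\vp)$.

Dropping the components of $\nabla K$ with three distinct indices, we have $|\nabla K|^2-|\nabla\tau|^2\ge\sum_kQ_k$, where
\[
Q_k=(w-s)^2-w^2+\frac{s^2+t^2}2+2(\nabla_aK_{ka})^2+2(\nabla_bK_{kb})^2 .
\]
Now $\nabla_aK_{ka}=\nabla_kK_{aa}+Z_{aka}$, and similarly for $b$. Young's inequality gives
\[
Q_k\ge\frac{49}{50}\Big(\frac52s^2+\frac32t^2\Big)-2sw-C|Z|^2 .
\]
Multiplying the second relation in \eqref{relations} by $2(1+\vp)w$ shows that
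\[
-2sw=2(1+\vp)\vp w^2-\vp(1+3\vp)sw+(1+\vp)\delta tw-2(1+\vp)\frac{w\nabla_kf}\tau~.
\]
We insert this, minimize over $s$ and $t$, and use the bound on $\delta^2$. We obtain
\[
Q_k\ge\Big(2(1+\vp)-\frac{50}{49}p(\vp)\Big)\vp w^2-C\frac{|w|}\tau-C|Z|^2 ,
\]
where
\[
p(\vp)=\frac{\vp(1+3\vp)^2}{10}+\frac{(1+\vp)^2(4-3\vp)}6~.
\]
Expanding both sides, one checks that
\[
2(1+\vp)-p(\vp)=\frac43+\frac2{15}\vp(4-3\vp)(2+\vp)\ \ge\ \frac43~.
\]
In particular $p(\vp)\le\frac{10}3$, so the coefficient of $\vp w^2$ above is at least $\frac43-\frac{10}{147}>\frac54$. Finally, since $\vp\tau^2\ge f$, we have $C|w|/\tau\le\frac1{20}\vp w^2+C$. Hence
\[
Q_k\ge\frac65\,\frac{F_{kk}(\nabla_k\tau)^2}\tau-C\big(1+|Z|^2\big).
\]
Summing over $k$ and using \eqref{chengyau} gives \eqref{jac}.
\end{proof}

\paragraph{A first gain of integrability.}

For $q>0$ we let
\[
I_q=\int_M\tau^{q-2}F(\nabla\tau,\nabla\tau)~,\qquad J_q=\int_M\tau^{q+1}.
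\]
By \eqref{lower} and the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\int_M\tau^{q-1}|\nabla\tau|\le C\int_M\tau^{q-1}\big(\tau F(\nabla\tau,\nabla\tau)\big)^{1/2}\le C\sqrt{I_qJ_q}~.
\end{equation}
We multiply \eqref{jac} by $\tau^{q-1}$ and integrate by parts. Since $\dv F=j$,
\[
\Big(q+\frac15\Big)I_q\le C\int_M\tau^{q-1}h-\int_M\tau^{q-1}j(\nabla\tau).
\]
By \eqref{CS} the last term is at most $\frac1{10}I_q+CJ_q$, and $J_q\le\int_M\tau^{q-1}h$. Hence
\begin{equation}\label{energy}
(q+1)I_q\le C\int_M\tau^{q-1}h~,
\end{equation}
with $C$ independent of $q$.

H\"older's inequality gives $\int_M\tau^q|\nabla Z|\le\Vert\tau\Vert_{q+1}^q\Vert\nabla Z\Vert_{q+1}$, and we apply \eqref{CZ2} with $p=q+1$. By Proposition \ref{gradient}, the integral $\int_M\tau^{q-1}|Z|^2$ is at most $C$ if $q\le1$, and at most $C_qJ_q$ if $q>1$. Therefore
\begin{equation}\label{IJ}
I_q\le C_qJ_q\quad\text{for all }q>0~,\qquad I_q\le\frac CqJ_q\quad\text{for }0<q\le1~.
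\end{equation}

For $0<q\le1$ we now write $\tau=\bar\tau+\Delta u$. The gradient bound, \eqref{CS} and \eqref{IJ} give
\[
J_q=\bar\tau\int_M\tau^q-q\int_M\tau^{q-1}\langle\nabla\tau,\nabla u\rangle\le C+Cq\sqrt{I_qJ_q}\le C+C\sqrt q\,J_q~.
\]
The last term can be absorbed when $q$ is small. There is thus $q_0\in(0,1]$, with the same dependence as $C$, such that
\begin{equation}\label{gain}
J_{q_0}\le C~.
\end{equation}

\paragraph{A Sobolev inequality for the measure $\tau\,dv_g$.}

\begin{prop}\label{sobolev}
For every smooth function $v\ge0$,
\begin{equation}\label{sob}
\Big(\int_Mv^{3/2}\tau\Big)^{2/3}\le C\int_M\big(\tau F(\nabla v,\nabla v)\big)^{1/2}+C\int_Mv\tau~.
\end{equation}
\end{prop}

\begin{proof}
Since $F\le2\tau g$, a partition of unity reduces the proof to the case where $v$ is supported in a fixed compact subset of a chart $(x^1,x^2,x^3)$. Let $D$ be a smooth domain in this subset, with unit normal $\nu$. For any smooth map $\Phi:\overline D\to\RR^3$ we have the classical isoperimetric inequality
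\begin{equation}\label{iso}
\Big|\int_Dd\Phi^1\wedge d\Phi^2\wedge d\Phi^3\Big|\le C\operatorname{Area}\big(\Phi|_{\partial D}\big)^{3/2},
\end{equation}
where the area is counted with multiplicity. Indeed, the integral on the left is the integral over $\RR^3$ of the degree $\deg(\Phi,D,\cdot)$. This function is integer valued and compactly supported, and its total variation is at most the area. Since $|\deg|\le|\deg|^{3/2}$, \eqref{iso} follows from the Sobolev inequality for functions of bounded variation.

Let $y^i=\sqrt{\det g}\,g^{il}\partial_lu$. Then
\[
\Delta u\,dv_g=dy^1\wedge dx^2\wedge dx^3+dx^1\wedge dy^2\wedge dx^3+dx^1\wedge dx^2\wedge dy^3 .
\]
We apply \eqref{iso} to the maps $(y^1,x^2,x^3)$, $(x^1,y^2,x^3)$, $(x^1,x^2,y^3)$ and $(x^1,x^2,x^3)$. Each of them has at most one component $y^i$, and $\nabla u$ and $\chi$ are bounded. If $(e_1,e_2)$ is an orthonormal basis tangent to $\partial D$, their area elements on $\partial D$ are therefore at most
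\[
C\big(1+|K(e_1,\cdot)|+|K(e_2,\cdot)|\big)\le C\big(\tau F(\nu,\nu)\big)^{1/2},
\]
where we used \eqref{ellipt}. Since $\tau=\bar\tau+\Delta u$, it follows that
\[
\Big(\int_D\tau\Big)^{2/3}\le C\int_{\partial D}\big(\tau F(\nu,\nu)\big)^{1/2}.
\]
We apply this to $D=\{v>t\}$ for the regular values $t>0$ of $v$. Minkowski's inequality and the coarea formula give
\[
\Big(\int_Mv^{3/2}\tau\Big)^{2/3}\le\int_0^\infty\Big(\int_{\{v>t\}}\tau\Big)^{2/3}dt\le C\int_M\big(\tau F(\nabla v,\nabla v)\big)^{1/2}.\qedhere
\]
\end{proof}

\paragraph{End of the proof of Theorem \ref{apriori}.}

We take $v=\tau^q$ in \eqref{sob}. By \eqref{CS} and \eqref{IJ},
\[
J_{3q/2}^{2/3}\le Cq\sqrt{I_qJ_q}+CJ_q\le C_qJ_q~.
\]
Starting from \eqref{gain}, finitely many steps give $\Vert\tau\Vert_4\le C$. Then $\Vert h\Vert_2\le C$ by \eqref{CZ2} and Proposition \ref{gradient}. For $q\ge2$, \eqref{lower} and \eqref{energy} now give
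\[
\int_M\big|\nabla\tau^{q/2}\big|^2\le Cq^2I_{q+1}\le Cq\int_M\tau^qh\le Cq\Vert\tau^q\Vert_2~,
\]
with $C$ independent of $q$. By the embedding $H^1\subset L^6$,
\[
\Vert\tau\Vert_{3q}\le(Cq)^{1/q}\Vert\tau\Vert_{2q}~.
\]
Iterating with $q=2(3/2)^i$, $i\ge0$, we obtain $\Vert K\Vert_\infty\le\Vert\tau\Vert_\infty\le C$. In particular $\Vert u\Vert_{C^2}\le C$.

\medskip
Equation \eqref{hessian} is now uniformly elliptic. To make its concavity explicit, let $\mathcal K$ be the compact set of symmetric $3\times3$ matrices $S$ with $\sigma_2(S)=1$ and $0<\tr S\le C_0$, where $C_0$ is our bound for $\tau/\sqrt f$. The quadratic form $\sigma_2$ is Lorentzian. By the reversed Cauchy-Schwarz inequality, in any local orthonormal frame,
\[
\min_{S\in\mathcal K}\big\langle(\tr S)\,\mathrm{Id}-S,\ \nabla^2u+\chi\big\rangle=2\sqrt f~,
\]
the minimum being attained at $S=K/\sqrt f$. This is a concave Bellman equation. It is uniformly elliptic by \eqref{ellipt}, and its coefficients are bounded in $C^{0,1/2}$ by Proposition \ref{gradient}.

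By the Evans-Krylov theorem, in its version with H\"older coefficients \cite[Theorems 6.6 and 8.1]{CC}, solutions of such equations satisfy a $C^{2,\alpha}$ estimate for some $\alpha\in(0,\frac12)$. Hence $\Vert u\Vert_{C^{2,\alpha}}\le C$. If $u$ is bounded in $C^{k,\alpha}$ with $k\ge2$, then so is $\chi$ by \eqref{CZ1}. The Schauder estimates for the differentiated equation \eqref{hessian} then bound $u$ in $C^{k+1,\alpha}$. By induction $K=\nabla^2u+\chi$ is bounded in every $C^k$, and Theorem \ref{apriori} is proved.

\section{The continuity method: proof of Theorem \ref{Th}}\label{continuity}

We now work under the assumptions of Theorem \ref{Th}. By Section \ref{necessary}, it remains to find a smooth solution of \eqref{fixed} and to show that it depends continuously on the data. For $t\in[0,1]$ we consider \eqref{fixed} with the data
\[
U_t=tU~,\qquad j_t=tj~,\qquad f_t=1-t+tf~.
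\]
Let $E$ be the set of those $t$ for which there is a smooth solution. The constant $\tau=\sqrt3$ shows that $0\in E$. We prove that $E$ is closed and open, and we omit the index $t$.

\paragraph{Bounding the total mean curvature.}

Let $\tau$ be a smooth solution. We square \eqref{fixed} and integrate against $N$:
\[
\frac23\Vert\tau\Vert_N^2=2\int_MNf+\Vert A\Vert_N^2+2\langle A,T\tau\rangle_N+\Vert T\tau\Vert_N^2~.
\]
Let $T^*$ be the adjoint of $T$ for $\langle\cdot,\cdot\rangle_N$. Since $\Vert\tau\Vert_N^2=\Vert\tau-\tau_*\Vert_N^2+\tau_*^2\int_MN$, inequality \eqref{normT} gives
\begin{equation}\label{mean}
\frac23\tau_*^2\int_MN\le2\int_MNf+\Vert A\Vert_N^2+2\langle T^*A,\tau\rangle_N~.
\end{equation}
The function $T^*A$ is smooth and bounded uniformly in $t$, and $\tau>0$. So the right-hand side is at most $C(1+\tau_*)$. Hence $\int_M\tau\le C$ uniformly in $t$. By Theorem \ref{apriori} the solutions are bounded in every $C^k$, and $E$ is closed.

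\paragraph{Invertibility of the linearized operator.}

Let $s\ge3$ be an integer. The map $\tau\mapsto\tau-\Theta(A+T\tau)$ is smooth on the Sobolev space $H^s(M)$. At a smooth solution its differential is
\[
\mathcal D\theta=\theta-\frac3{2\tau}\langle K^\circ,T\theta\rangle~.
\]
By \eqref{normT},
\[
\Vert\theta-\mathcal D\theta\Vert_N\le\Big(\max_M\frac{|K^\circ|}{[K^\circ]}\Big)\Vert\theta\Vert_N~,
\]
and the maximum is less than $1$. Thus $\mathcal D$ is invertible on $L^2$.

At a unit covector $\xi$ the principal symbol of $T$ is $\xi\otimes\xi-\frac13g$. That of $\mathcal D$ is therefore $\frac3{2\tau}F(\xi,\xi)>0$. So $\mathcal D$ is elliptic of order $0$, and by elliptic regularity it is invertible on $H^s$. The implicit function theorem gives a solution in $H^s$ for all nearby data. The corresponding function $u$ is of class $C^{3,\alpha}$ and satisfies \eqref{hessian} and \eqref{chi}. It is smooth by the Schauder argument at the end of Section \ref{estimates}. Hence $E$ is open.

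\paragraph{Conclusion.}

We have $E=[0,1]$, which gives a solution with $\tau>0$. It is unique by Proposition \ref{unique}. For every $s$ it therefore coincides locally with the solution given by the implicit function theorem in $H^s$, so it is continuous in the data for the $C^\infty$ topology. The solution with $\tau<0$ is the opposite of the expanding solution with data $(-U,\rho,-j)$. There are no others by Proposition \ref{basic}. This proves Theorem \ref{Th}.

\medskip
Assume now that $\Ric(g)<0$, $N=1$ and $V\ge0$. Then $2\rho\ge0>R(g)$, and by Proposition \ref{contraction} there are no conformal Killing fields. Theorem \ref{Th} shows that the map in Corollary \ref{param} is a bijection. Since the operator $W\mapsto\dv\Lg W$ is invertible, $\G$, $\Pi$ and $T$ depend continuously on $g$ in operator norm on each Sobolev space. So the map is continuous. The argument above, with $g$ as an additional parameter, shows that its inverse is continuous too. This proves Corollary \ref{param}.

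\begin{rem}\label{far}
Take $U=0$ and $\psi$ constant, and let $\pi$ range over a sequence that is bounded in $L^2$ and unbounded in $L^\infty$. Then $A=0$, and \eqref{mean} bounds $\min\tau$ from above. On the other hand $\tau^2\ge3f$. So $\max\tau/\min\tau$ is unbounded along the corresponding solutions.
\end{rem}

\paragraph{Convergence of the iteration.}

Finally we show that the solution can be computed by solving the two equations in \eqref{system} alternately. Each step requires one linear elliptic system and one square root.

\begin{prop}\label{iteration}
Under the assumptions of Theorem \ref{Th}, let $\tau_0\in L^2(M)$ be arbitrary and define
\[
B_k=A+T\tau_k~,\qquad\tau_{k+1}=\Theta(B_k)~.
\]
Then $\frac13\tau_kg+B_k$ converges in $L^p$, for every $1\le p<2$, to the expanding solution $K$ of Theorem \ref{Th}.
\end{prop}

\begin{proof}
Let $B=K^\circ$. Since $B$ is bounded, $[B]-|B|\ge1/C$. The quotient in \eqref{lip}, for $B'=B_k$, is therefore at most $1-c/(1+|B_k|)$ for some $c>0$ independent of $k$. With \eqref{normT} we get
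\[
\frac23\Vert\tau_{k+1}-\tau\Vert_N^2+c\int_MN\frac{|B_k-B|^2}{1+|B_k|}\le\Vert B_k-B\Vert_N^2\le\frac23\Vert\tau_k-\tau\Vert_N^2~.
\]
So $\tau_k$ and $B_k$ are bounded in $L^2$, and the integrals on the left are summable in $k$. By the Cauchy-Schwarz inequality, $\sum_k\Vert B_k-B\Vert_1^2<\infty$. Hence $B_k\to B$ in $L^1$, and $\tau_k\to\tau$ in $L^1$ by \eqref{lip}. Interpolation with the $L^2$ bound gives convergence in $L^p$ for $p<2$.
\end{proof}

\end{document}
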